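\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb}
\usepackage[margin=1.12in]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\defn}[1]{\emph{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\title{A short proof of the disjoint paths theorem for group-labelled graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C38, 05C83, 05C85, 05C10}
\keywords{disjoint paths, gain graph, unique linkage, irrelevant edge}
\begin{document}
\begin{abstract}
Huynh proved that, for a fixed finite abelian group $\Gamma$ and a fixed $k$, one can
find $k$ disjoint paths with prescribed ends and gains in a $\Gamma$-labelled graph in
polynomial time, whenever they exist. We give a shorter proof. On a surface with
vortices, our algorithm repeatedly deletes an edge from a flat wall. We justify the
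deletion using the unique linkage theorem for unlabelled graphs, Higman's lemma and the
pigeonhole principle.
\end{abstract}
\maketitle

\section{Introduction}
Fix a finite abelian group $\Gamma$. A \defn{$\Gamma$-labelled graph} is a finite graph,
possibly with loops and parallel edges, in which each edge has a direction and a label
from $\Gamma$. Paths and cycles may traverse an edge either way. Their \defn{gain} is the
sum of the labels traversed forwards minus the sum of those traversed backwards. When we
speak of minors, connectivity, treewidth or drawings, we ignore directions and labels.

A \defn{pattern of order $k$} is a list $\Pi$ of triples $(s_i,t_i,\gamma_i)$,
$1\le i\le k$, where $\gamma_i\in\Gamma$ and the vertex sets $\{s_i,t_i\}$ are pairwise
disjoint. We permit $s_i=t_i$. A \defn{linkage} is a subgraph whose components are
paths. It is a \defn{$\Pi$-linkage} if it has $k$ components and the $i$th runs from
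$s_i$ to $t_i$ with gain $\gamma_i$. The vertices $s_i,t_i$ are the \defn{terminals} of
the pattern and of the linkage.

\begin{theorem}[Huynh~\cite{Thesis,Huynh}]\label{thm:main}
For every finite abelian group $\Gamma$ and positive integer $k$ there are an integer $f$
and a deterministic algorithm with the following property. Given a $\Gamma$-labelled
graph $G$ with $n\coloneqq|V(G)|+|E(G)|$ and a pattern $\Pi$ of order at most $k$, it
finds a $\Pi$-linkage, or correctly reports that there is none, in time $O(n^f)$.
\end{theorem}

Our proof rests on two ways to change a linkage while keeping its gains. First, if a
linkage of $k$ paths can be rerouted in $|\Gamma|^k$ independent places, then the effects
of some of these reroutings cancel. This disposes of vortices, since a theorem about
unlabelled graphs supplies the reroutings. Second, if a linkage on a surface crosses a
disk many times in parallel, then its part outside the disk is described by boundedly
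many words over a finite alphabet. Higman's lemma finds a small such configuration inside
a large one.

\subsection*{Related Work}
For the trivial group, Theorem~\ref{thm:main} is due to Robertson and
Seymour~\cite{RSXIII}. Their algorithm deletes irrelevant vertices, and its correctness
depends on their unique linkage theorem~\cite{RSXXI,RSXXII}. Huynh extended this strategy
to labelled graphs in his thesis~\cite{Thesis}. Liu and Yoo~\cite{LiuYoo} treat the
variant in which labels are added without regard to direction.

The closest work is Huynh's recent proof~\cite{Huynh}. It puts linked rails into each
vortex and solves the problem on surfaces by a double induction on genus and subgroup.
That induction uses 3-connected decompositions, uniqueness of embeddings, excluded minors
for surfaces, a finite-index structure theorem, respectful tangles and relative homology.
We need none of these. Sections~\ref{sec:surface}--\ref{sec:algorithm} below replace
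Sections~3--7 and most of the appendix of~\cite{Huynh}. We quote the unique linkage
theorem, but only for unlabelled graphs, where it already underlies the algorithm
of~\cite{RSXIII} that is called in~\cite{Huynh}.

Our outer reductions follow~\cite{Huynh}, and we prove them again in the form we need.
They are Lemmas~\ref{lem:logic} and~\ref{lem:guess}, the cancellation of gains on small
pieces, and the use of a theorem of Geelen and Gerards~\cite{GG} when there is a large
complete minor. Correcting a gain by a series of disjoint local choices is also an idea
of~\cite{Thesis,Huynh}. Minimal concentric cycles, and the grouping of arcs on a surface
into parallel strips, are familiar from the unlabelled
problem~\cite{Adler,GHR,Mazoit}. Kawarabayashi and Wollan~\cite{KW} likewise study
a unique linkage through paths that cross it in a grid. The proofs of
Propositions~\ref{prop:surface} and~\ref{prop:few} are, as far as we know, new.

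\subsection*{Outline of the paper}
Section~\ref{sec:basics} collects elementary facts about linkages.
Section~\ref{sec:surface} proves a unique linkage theorem for labelled graphs on a
surface. Section~\ref{sec:vortices} deduces that, even in the presence of vortices, some
solution goes deep into a given wall only a bounded number of times.
Section~\ref{sec:algorithm} turns this into an algorithm, and Section~\ref{sec:general}
treats arbitrary graphs. As in~\cite{Huynh}, the constants are built into the algorithm
for each $\Gamma$ and $k$, and we do not compute them.

\section{Linkages and separations}\label{sec:basics}
No path uses a loop, so we assume there are none. A quantity is \defn{bounded} if it is
at most a function of $\Gamma$ and the other fixed parameters. To \defn{solve} a class of
instances is to decide in polynomial time whether a $\Pi$-linkage exists. We can test in
polynomial time whether the treewidth is at most a fixed number~\cite{Bodlaender}, and we
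can find a fixed graph as a minor if it is present~\cite{RSXIII}.

To \defn{shift} by $p\colon V(G)\to\Gamma$, add $p(v)-p(u)$ to the label of each edge
directed from $u$ to $v$, and add $p(t_i)-p(s_i)$ to $\gamma_i$. The $\Pi$-linkages are
unchanged. Any forest can be shifted so that its labels are zero. The \defn{gain group}
$\Lambda(K)$ of a connected graph $K$ is generated by the gains of its cycles. Shifting a
spanning tree to zero puts all labels in $\Lambda(K)$, and the labels then generate it.
In particular, the gains of two paths in $K$ with the same ends differ by an element of
$\Lambda(K)$. We often use that a path between two vertices of a block stays in that
block.

A graph is \defn{$(s,c)$-unbreakable} if no set of at most $c$ vertices separates two
sets of more than $s$ other vertices from each other. Below, excluding a $K_\infty$ minor
imposes no condition.

\begin{lemma}\label{lem:logic}
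Fix $k$ and consider patterns of order at most $k$.
\begin{enumerate}
\item We can solve graphs of bounded treewidth.
\item For each $c$ and each $h$ with $5\le h\le\infty$ there is an $s$ as follows. If we
can solve $(s,c)$-unbreakable graphs with no $K_h$ minor, then we can solve all graphs
with no $K_h$ minor.
\end{enumerate}
\end{lemma}
\begin{proof}
Replace each edge from $u$ to $v$ with label $\gamma$ by a new vertex $x$, an edge from
$x$ to $u$ labelled $0$, and an edge from $x$ to $v$ labelled $\gamma$. This preserves
the answer, bounded treewidth and the exclusion of $K_h$. The instance is now an
undirected graph with marked terminals, a marked set of tails, and a marked edge set for
each label. For each list of target gains, a monadic second-order formula says that the
marks describe a labelled graph with no $K_h$ minor and with a $\Pi$-linkage. It checks
the gains by asking for a map $p\colon V\to\Gamma$ with $p(s_i)=0$ and $p(t_i)=\gamma_i$
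such that $p(v)-p(u)$ is the label of each linkage edge directed from $u$ to $v$.

Such formulas can be evaluated in polynomial time at bounded
treewidth~\cite{ALS,Courcelle}, which gives (1). Lokshtanov, Ramanujan, Saurabh and
Zehavi~\cite[Theorem~2]{LRSZ} prove that for every such formula and every $c$ there is
an $s$ for which a polynomial-time evaluation algorithm on $(s,c)$-unbreakable marked
graphs yields one on all marked graphs. This gives (2).
\end{proof}

\begin{lemma}\label{lem:guess}
Fix $k$ and $a$. Given $Z\subseteq V(G)$ with $|Z|\le a$, a pattern of order at most $k$
in $G$ can be decided by testing polynomially many patterns of order at most $k+a$ in
$G-Z$.
\end{lemma}
\begin{proof}
A $\Pi$-linkage has at most $2a$ edges incident with $Z$, and deleting $Z$ leaves at most
$k+a$ paths. Enumerate the possibilities for those edges and for the ends and gains of
those paths. Test each possibility that would join up to a $\Pi$-linkage.
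\end{proof}

A linkage $L$ is \defn{rigid} in $G$ if no other linkage of $G$ joins the same pairs with
the same gains. A \defn{detour} for $L$ is a pair $(M,M')$ of distinct linkages joining
the same pairs, with $M\subseteq L$ and $V(M')\cap V(L)\subseteq V(M)$. To \defn{take} it
is to replace $M$ by $M'$. Detours are \defn{independent} if the graphs $M\cup M'$ are
edge-disjoint, and any vertex common to two of them is a terminal of both linkages $M$.

\begin{lemma}\label{lem:cancel}
Let $L$ have at most $k$ paths. Among any $|\Gamma|^k$ independent detours there is a
nonempty subfamily that can be taken without changing the gains of $L$.
\end{lemma}
\begin{proof}
Any subfamily can be taken, and the resulting changes to the vector of gains add up in
$\Gamma^k$. Two of the $|\Gamma|^k+1$ partial sums of these changes are equal. Take the
detours between them.
\end{proof}

\begin{lemma}\label{lem:forest}
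If $G$ has a $\Pi$-linkage and $F$ is a forest in $G$, then some $\Pi$-linkage $L$ is
rigid in $L\cup F$.
\end{lemma}
\begin{proof}
Choose $L$ with as few edges outside $F$ as possible. Any $\Pi$-linkage $L'$ in $L\cup F$
has the same edges outside $F$. The symmetric difference of $E(L)$ and $E(L')$ therefore
lies in $F$ and has all degrees even, so it is empty.
\end{proof}

A \defn{$u$-mesh} for $L$ in $G$ consists of $u$ disjoint subpaths of $L$ and $u$
disjoint paths of $G$ such that each path of the first kind meets each path of the
second kind.

\begin{lemma}\label{lem:mesh}
If $L$ is rigid in $G$ and has a $u$-mesh, then some minor of $G$ of treewidth at least
$u-1$ has a labelling in which $L$ is rigid and contains every vertex.
\end{lemma}
\begin{proof}
Keep only $L$ and the paths of the second kind, shortened so that their ends are on $L$.
The vertices outside $L$ now have degree two. Suppress them, adding up gains. Then $L$ is
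still rigid. The unions of one path of each kind are connected and pairwise intersecting,
so every tree decomposition has a bag meeting them all. Such a bag has at least $u$
vertices.
\end{proof}

We quote the unique linkage theorem. It makes no reference to labels.

\begin{theorem}[Robertson and Seymour~\cite{RSXXI}]\label{thm:unique}
Suppose a linkage of at most $k$ paths contains every vertex of a graph, and no other
linkage joins the same pairs. Then the treewidth is bounded by a function of $k$.
\end{theorem}

\section{Rigid linkages on a surface}\label{sec:surface}
Surfaces are compact and connected. A \defn{proper arc} meets the boundary of the surface
exactly in its two ends. It \defn{cuts off} a disk if that disk is bounded by the arc and
an arc of the boundary. A \defn{rectangle} is a copy of $[0,1]^2$ that meets the boundary
exactly in $[0,1]\times\{0,1\}$. A \defn{band} is a finite family of arcs
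$\{x\}\times[0,1]$ in a rectangle.

\begin{lemma}\label{lem:arcs}
Fix a surface $\Sigma'$, and let $\mathcal A$ be a finite family of disjoint proper arcs.
\begin{enumerate}
\item Suppose no arc cuts off a disk. Then all but boundedly many of the pieces obtained
by cutting along $\mathcal A$ are disks with exactly two sides from $\mathcal A$, and
$\mathcal A$ is a union of boundedly many bands in disjoint rectangles.
\item If $|\mathcal A|$ is large enough in terms of $\Sigma'$ and $m$, then $\mathcal A$
contains a band of $m$ arcs, or $m$ arcs that cut off disjoint disks.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), assume $\mathcal A\ne\varnothing$. Give a piece with $q$ sides from $\mathcal A$
and Euler characteristic $\chi$ the weight $q/2-\chi$. The weights sum to
$-\chi(\Sigma')$. A disk with two sides has weight zero, and no piece is a disk with one
side, so every other piece has weight at least $q/6$. These other pieces thus have at
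most $6|\chi(\Sigma')|$ sides in total. The maximal chains of two-sided disks give the
bands.

For (2), by (1) we may assume that every arc cuts off a disk. If $\Sigma'$ is itself a
disk, choose the side avoiding a fixed boundary point. Any two of these disks are nested
or disjoint. So many are nested or many are disjoint, and in the first case their arcs
form a band.
\end{proof}

A \defn{wall of size $r$} is a union of $r$ disjoint paths, its \defn{rows}, and $r$
disjoint paths, its \defn{columns}. Each row meets each column in a path, and contracting
these paths must give a subdivided $r\times r$ grid with the same rows and columns. A wall
drawn in a surface is \defn{flat} if its outer cycle bounds a closed disk containing the
wall.

\begin{lemma}\label{lem:wall}
Fix $g,q,r$. Let a graph of sufficiently large treewidth be drawn in a closed surface of
Euler genus at most $g$, and let $q$ points be marked. In polynomial time we can find a
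flat wall of size $r$ whose disk contains no marked point.
\end{lemma}
\begin{proof}
The graph contains a large wall~\cite{RSV}, which we find by minor testing. A
sufficiently large wall on the surface has a flat subwall of any prescribed
size~\cite[Lemma~7]{DKMW}, and we can try all subwalls. A large flat wall has $q+1$
subwalls of size $r$ with disjoint disks.
\end{proof}

Let $G$ be drawn in a closed surface and let the linkage $L$ contain every vertex. Call
the edges outside $L$ \defn{rungs}. A \defn{box} with $n$ columns and $m$ rows is a closed
disk without terminals that has the following two properties. It meets $L$ in $n$
disjoint arcs, the \defn{columns}, which run side by side from its top to its bottom. It
also contains $m$ disjoint paths, the \defn{rows}, each made of $n-1$ rungs that join the
columns in order.

\begin{lemma}\label{lem:box}
Fix a closed surface $\Sigma$ and integers $k,n,m\ge2$. Let $G$ be drawn in $\Sigma$, and
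let $L$ be a linkage of at most $k$ paths containing every vertex. Suppose every rung
joins two different paths. If $G$ has sufficiently large treewidth, then after
contracting some edges of $L$ there is a box with $n$ columns and $m$ rows.
\end{lemma}
\begin{proof}
Remove from $\Sigma$ a thin open neighbourhood of each path of $L$. Every rung becomes a
proper arc joining different boundary circles. By Lemma~\ref{lem:arcs}(1), all but
boundedly many faces of $G$ have exactly two rungs on their boundary. Mark the terminals
and a point in each exceptional face. Lemma~\ref{lem:wall} gives cycles
$C_0,\ldots,C_{n+m}$ bounding closed disks $D_0,\ldots,D_{n+m}$, each in the interior of
the next, that contain no marked point. Choose $D_0,D_1,\ldots$ in turn to be minimal,
and put $D_{-1}\coloneqq\varnothing$. We have two facts.
\begin{itemize}
\item[(a)] No path with distinct ends on $C_j$ otherwise lies in the interior of $D_j$
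and outside $D_{j-1}$.
\item[(b)] A cycle in $D_{n+m}$ with no edge of $L$ strictly inside it has exactly two
rungs.
\end{itemize}
Fact (a) follows from minimality. In (b) there is no vertex inside the cycle. If it has
$f-1$ chords inside, then they divide it into $f$ faces with two rungs each, which leaves
$2f-2(f-1)=2$ rungs on the cycle.

A \defn{contact} on $C_j$ is a component of $L\cap C_j$. Consecutive contacts are joined
by a rung, and two edges of $L$ leave each contact. Call the contact \defn{turning} if
both lie outside $D_j$, and \defn{crossing} if exactly one does. We claim that the
contacts on $C_j$ are two turning contacts and, on each of the two arcs between them,
$2j$ crossing contacts. For $j=0$, no edge of $L$ is inside $D_0$ by (a), and the claim
follows from (b).

Assume the claim for $j$. Follow $L$ outwards from $C_j$ until it meets
$C_j\cup C_{j+1}$. Suppose it can return to $C_j$. The returning path and an arc of $C_j$
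bound a disk in the annulus between the two cycles. Choose this disk minimal. It has no
edge of $L$ inside, so by (b) the arc has two rungs. The contact between them sends an
edge of $L$ into the disk, a contradiction.

Thus each outward edge at $C_j$ begins a subpath of $L$ that crosses to $C_{j+1}$. By
(a), these subpaths contain all edges of $L$ in the open annulus. They divide it into
regions, each bounded by two of the subpaths, an arc of $C_j$ and an arc of $C_{j+1}$.
The arc of $C_j$ has one rung, except in the two regions where both subpaths start at the
same turning contact and it has none. By (b), the arc of $C_{j+1}$ has one rung in the
first case and two in the second. Hence the subpaths end in distinct contacts, which are
crossing, and each of the two special regions has one more contact, which is turning.
This proves the claim.

Take $n$ consecutive crossing contacts on $C_n$ and follow $L$ outwards from them. The
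resulting paths meet each of $C_n,\ldots,C_{n+m-1}$ in consecutive contacts, and no part
of $L$ lies between them. Contracting these contacts gives a grid. A thin neighbourhood
of the grid and its inner faces is the required box.
\end{proof}

We use Higman's lemma~\cite{Higman} in the following form. In any infinite sequence of
$b$-tuples of words over a finite alphabet, there are an earlier and a later tuple such
that each word of the earlier one is a subsequence of the corresponding word of the later
one.

\begin{proposition}\label{prop:surface}
Fix $k$ and $g$. If a $\Gamma$-labelled graph of Euler genus at most $g$ has a rigid
linkage of at most $k$ paths containing every vertex, then its treewidth is bounded.
\end{proposition}
\begin{proof}
Suppose there are examples $(G,L)$ of unbounded treewidth. A rung with both ends on one
path is a detour for the subpath between its ends. By Lemma~\ref{lem:cancel}, there are
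no $|\Gamma|^k$ edge-disjoint subpaths of this kind. Since they are intervals, they can
all be hit by fewer than $|\Gamma|^k$ edges. Delete these edges from $G$ and $L$. The
linkage stays rigid, while its number of paths and the treewidth change by bounded
amounts. We may therefore assume that every rung joins different paths. We may also
assume that all examples have the same surface $\Sigma$ and the same number of paths.
Shift so that the edges of $L$ have label zero. Contracting or subdividing such edges,
and deleting rungs, preserve rigidity.

For each $n\ge2$, Lemma~\ref{lem:box} gives an example with a box $\Delta$ having $n$
columns and $n|\Gamma|^n$ rows. Some $n$ rows have the same sequence of gains from left
to right. Delete all rungs outside these rows. There are now $p_1,\ldots,p_n\in\Gamma$
such that every path in $\Delta$ from column $i$ to column $j$ has gain $p_j-p_i$.
Subdivide $L$ at the $2n$ ends of the columns, and call the new vertices \defn{pegs}.
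Give a peg of column $i$ the \defn{colour} $(\text{top},p_i)$ or $(\text{bottom},p_i)$,
according to its position. Orient the boundary of $\Delta$ so that it passes the top pegs
from left to right.

Outside $\Delta$, the linkage joins each peg to another peg or to a terminal. Call these
subpaths \defn{outer arcs}. They become proper arcs when we remove from $\Sigma$ the
interior of $\Delta$ and a small open disk at each of those terminals. None cuts off a
disk. Otherwise an innermost such arc would join consecutive pegs. These cannot be the
ends of one column, since $L$ has no cycle. Nor can they lie on adjacent columns, since
those are joined by a rung and so belong to different paths.

By Lemma~\ref{lem:arcs}(1), the outer arcs form boundedly many bands. Each band either
matches two intervals of pegs monotonically or consists of one arc to a terminal. The
\defn{shape} of the example records the cyclic order of the intervals, which intervals
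are matched and in which direction, and which terminal $s_i$ or $t_i$ each remaining
interval is joined to. There are finitely many shapes. For each band, also write down a
\defn{word} that lists its arcs in order, giving the colours of the pegs of each arc.

By Higman's lemma, there are examples $(G,L)$ and $(G',L')$ of the same shape, with
$n<n'$ columns, such that each word of the first is a subsequence of the corresponding
word of the second. This gives an injection $\theta$ from the pegs of $L$ to the pegs of
$L'$. It preserves colours and cyclic order, and sends outer arcs to outer arcs with the
corresponding terminals.

In the box of $G'$, join the images of the $n$ top pegs to the images of the $n$ bottom
pegs by disjoint paths. Menger's theorem applies, because fewer than $n$ vertices miss a
row, the column of one of these top pegs and the column of one of these bottom pegs. By
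planarity the paths join the images of the two ends of each column of $L$. They have gain
zero because $\theta$ preserves colours.

Add the images of the outer arcs of $L$, and the paths of $L'$ that miss its box. These
pieces fit together just as the pieces of $L$ do. So they form a linkage joining the same
pairs as $L'$, with all gains zero. It misses a peg of $L'$, contrary to rigidity.
\end{proof}

\section{Graphs with vortices}\label{sec:vortices}
Let $G_0$ be drawn in a closed surface. A \defn{piece} attached to $G_0$ is a graph $H$,
edge-disjoint from $G_0$, together with a closed disk. The disk meets the drawing exactly
in the common vertices $x_1,\ldots,x_\ell$ of $H$ and $G_0$, which lie on its boundary in
this order. They form the \defn{society} of $H$, and the other vertices of $H$ are
\defn{private}. Different pieces, and their disks, may meet only in society vertices. A
\defn{vortex} is a piece with a path decomposition $(U_1,\ldots,U_\ell)$ such that
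$x_i\in U_i$ for all $i$.

A graph is \defn{$\alpha$-embedded} if it is given as the union of a graph $G_0$, drawn
in a closed surface of Euler genus at most $\alpha$, and at most $\alpha$ vortices whose
bags have size at most $\alpha$. A closed disk is \defn{clear} for a pattern if it
contains no terminal and misses the disks of the vortices.

\begin{proposition}\label{prop:few}
For all $k$ and $\alpha$ there is an integer $w$ with the following property. Let $G$ be
an $\alpha$-embedded $\Gamma$-labelled graph with a $\Pi$-linkage, where $\Pi$ has order
at most $k$. Let $C_1,\ldots,C_w$ be disjoint cycles of $G_0$ bounding clear disks
$D_1\supset\cdots\supset D_w$. Then some $\Pi$-linkage does not contain $w$ disjoint
subpaths from $C_1$ to $C_w$.
\end{proposition}
\begin{proof}
Delete an edge $e_j$ from each $C_j$ to obtain a path $F_j$, and let $F$ be the union of
these paths. By Lemma~\ref{lem:forest}, some $\Pi$-linkage $L$ is rigid in $L\cup F$.
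Call the components of $L\cap G_0$ \defn{curves}. The other edges of $L$ form
\defn{links}. These are paths in one vortex, with no inner society vertex, whose ends are
society vertices or terminals.

Remove a smaller open disk from each vortex disk, leaving a surface $\Sigma'$. Whenever a
link ends at a society vertex $x$, draw a short arc, called a \defn{stub} of the link,
from $x$ to the boundary circle of that vortex. Draw the stubs to meet only at society
vertices, and regard them as parts of the curves. The curves without terminals are now
disjoint proper arcs in $\Sigma'$. A curve that meets $D_j$ also meets
$C_1,\ldots,C_j$, since $D_1$ is clear.

Let $I$ be an arc of a boundary circle, and let the first and last stubs ending in $I$
start at $x_i$ and $x_j$. A link with one stub in $I$ and another outside $I$ meets
$U_i\cup U_j$, because the bags meeting a connected subgraph are consecutive. No vertex
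lies on three links, so there are at most $4\alpha$ such links.

Apply Lemma~\ref{lem:mesh} with the trivial group, and then Theorem~\ref{thm:unique}.
This gives an integer $u$ such that, in any graph, a linkage of at most $4k+8\alpha$
paths with a $u$-mesh is not the only linkage joining its pairs. Put
\[
 N\coloneqq|\Gamma|^k,\qquad m\coloneqq(N+1)(2u+1),\qquad d\coloneqq m+2u.
\]
We will choose $w>d$ at the end.

\smallskip\noindent\emph{Claim 1. No band consists of $m$ curves that meet $C_{2u}$.}

Otherwise divide the band into $N+1$ groups of $2u+1$ consecutive curves. For one group,
let $R$ be the rectangle between its first and last curves. Let $M$ be the union of all
curves in $R$ and all links with two stubs in $R$. An end of a path of $M$ is either a
terminal or the start of a link outside $M$. Such a link ends at a terminal or is one of
at most $8\alpha$ links with one stub in $R$ and another outside. So $M$ has at most
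$4k+8\alpha$ paths.

For $j\le2u$, the path $F_j$ meets the middle curve of the group and also leaves $R$.
It therefore has a subpath in $R$ from the middle curve to the first or last curve. At
least $u$ of these subpaths go to the same one, and they form a $u$-mesh with the curves
they cross. Hence $M\cup(F\cap R)$ contains another linkage $M'$ joining the same pairs
as $M$, and $(M,M')$ is a detour for $L$. Different groups have disjoint rectangles and
give independent detours. Lemma~\ref{lem:cancel} now contradicts rigidity.

\smallskip\noindent\emph{Claim 2. The number of curves that meet $C_d$ is bounded.}

Otherwise, by Lemma~\ref{lem:arcs}(2) and Claim~1, there are $2k+d+N$ such curves that
cut off disjoint disks. An \defn{ear} is a path of $F$ that meets $L$ only in its two
ends, both on the same curve. An ear is a detour for the subpath between its ends, so
fewer than $N$ of the disks contain an ear. We can thus choose a disk $\Delta$ containing
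no ear, no terminal and none of $e_1,\ldots,e_d$.

Let $P$ be a curve in $\Delta$ that meets $C_j$, where $2\le j\le d$. It cuts off a disk
$\Delta_P\subseteq\Delta$. The interior of $\Delta_P$ has points inside and outside
$D_{j-1}$, so it meets $C_{j-1}$. Also $P$ meets $C_{j-1}$ in at least two vertices. Thus
$C_{j-1}$ has a subpath with distinct ends on $P$ that otherwise lies in the interior of
$\Delta_P$. This subpath belongs to $F$ and is not an ear. Hence some other curve in
$\Delta_P$ meets $C_{j-1}$.

Starting with the curve that cuts off $\Delta$, we obtain $m$ nested curves that meet
$C_{d-m+1}$. They form a band, contrary to Claim~1. This proves Claim~2.

\smallskip
Let $L^*$ be the union of the curves that meet $C_d$, without their stubs. The rest of
$L$ misses $D_d$. So $L^*$ is a linkage with boundedly many paths, and it is rigid in the
subgraph $L^*\cup F_d\cup\cdots\cup F_w$ of $G_0$. By Lemma~\ref{lem:mesh} and
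Proposition~\ref{prop:surface}, it has no $u^*$-mesh in this subgraph, for some $u^*$
that depends only on $\Gamma,k,\alpha$. Put $w\coloneqq d+u^*$. Any $w$ disjoint subpaths
of $L$ from $C_1$ to $C_w$ would contain such subpaths inside $D_1$. These lie in $L^*$
and meet all of $F_d,\ldots,F_w$, giving a $u^*$-mesh.
\end{proof}

\section{The algorithm on a surface with vortices}\label{sec:algorithm}
In a flat wall, the union of rows $i,i+\ell$ and columns $j,j+\ell$ contains a unique
cycle. The closed disk $Q$ that it bounds within the disk of the wall is a \defn{square}
of \defn{side} $\ell$. A \defn{brick} is a square of side one. In the subgraph drawn in
$Q$, let $K(Q)$ be the block containing the boundary cycle, and put
$\Lambda(Q)\coloneqq\Lambda(K(Q))$. If $Q'\subseteq Q$ are squares, then
$K(Q')\subseteq K(Q)$, and hence $\Lambda(Q')\le\Lambda(Q)$.

\begin{lemma}\label{lem:correct}
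Let $K_1,\ldots,K_{|\Gamma|}$ be 2-connected graphs with the same gain group $\Lambda$.
Choose distinct vertices $x_i,y_i$ of $K_i$, and let $T_i$ be the set of gains of the
$x_i$--$y_i$ paths in $K_i$. Then $T_1+\cdots+T_{|\Gamma|}$ is a coset of $\Lambda$.
\end{lemma}
\begin{proof}
Each $T_i$ lies in a coset of $\Lambda$. Any cycle of $K_i$ can be joined to
$\{x_i,y_i\}$ by two disjoint paths, so its gain is a difference of two elements of
$T_i$. These differences therefore generate $\Lambda$. If a nonempty set $T$ satisfies
$|T+T_i|=|T|$, then it is invariant under them and is a union of cosets of $\Lambda$. So
the partial sums grow strictly until they fill a coset.
\end{proof}

\begin{lemma}\label{lem:irrelevant}
For all $k$ and $\alpha$ there is an integer $r$ with the following property. Suppose we
are given an $\alpha$-embedded $\Gamma$-labelled graph $G$, a pattern $\Pi$ of order at
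most $k$, and a flat wall of size $r$ in $G_0$ whose disk is clear. In polynomial time we
can find an edge $e$ of $G_0$ such that $G-e$ has a $\Pi$-linkage if $G$ does.
\end{lemma}
\begin{proof}
Take $w$ from Proposition~\ref{prop:few}, and put $q\coloneqq2w$,
$\ell\coloneqq2w+4q+2|\Gamma|$ and $r\coloneqq\ell^{|\Gamma|}+1$. Divide the wall into
$\ell^2$ equal squares. If one has a smaller gain group than the whole, pass to it and
repeat. This happens fewer than $|\Gamma|$ times. We end with a square $Q_1$ divided into
$\ell^2$ equal squares, all with the gain group $\Lambda\coloneqq\Lambda(Q_1)$. Keep only
the rows and columns of this division, so that these squares are the bricks.

Obtain $Q_{i+1}$ from $Q_i$ by removing the outer layer of bricks, and let $C_i$ be the
boundary cycle of $Q_i$. The square $Q\coloneqq Q_{w+q}$ has side $2q+2|\Gamma|+2$.
Number its rows from the top and its columns from the left, starting at zero. Let $e$ be
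an edge of its bottom side. For $1\le a\le q$, let $y_a$ be the first vertex in $Q$ of
column $2a$, and put $Y\coloneqq\{y_1,\ldots,y_q\}$.

Let $L$ be a $\Pi$-linkage supplied by Proposition~\ref{prop:few} for $C_1,\ldots,C_w$.
Consider the components of $L\cap Q_1$ that meet $Q_w$. There are fewer than $w$ of them,
so the set $Z$ of their ends has size less than $q$. It lies on $C_1$. Let $H$ be the
union of these components and the subgraph drawn in $Q_w$. We reroute them within $H$.

Delete from $H$ everything drawn in $Q$ except $Y$. In what remains, Menger's theorem
gives a set $S$ separating $Z$ from $Y$ and disjoint $Z$--$Y$ paths $P_x$, $x\in S$, with
$P_x\cap S=\{x\}$. In fact $S$ separates $Z$ from all of $Q$ in $H$. Since $|S|<q$, it
misses one of the cycles $C_w,\ldots,C_{w+q-1}$ and one of the $q$ column segments from
$C_w$ to $Y$. A path from $Z$ to $Q$ avoiding $S$ could be diverted along these to $Y$.

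Obtain $H'$ from $H$ by deleting the components of $H-S$ that meet $Z$. Then $H'$
contains everything drawn in $Q$. Each $P_x$ lies outside $H'$ before $x$, and in $H'$
from $x$ onwards. The components of $L\cap H'$ that have an edge are paths with both ends
in $S$, so they pair up some vertices of $S$. Extend them along the first parts of the
paths $P_x$. This gives disjoint paths in the disk $Q_1$ with ends on $C_1$, so the
pairing of those ends is noncrossing. The paths $P_x$ cross the annulus between $C_1$ and
$Q$ disjointly. Hence the corresponding pairing of their ends in $Y$ is noncrossing too.

For each pair $y_a,y_b$ with $a<b$, go down column $2a$ to row $2|\Gamma|+b-a$, along
that row, and up column $2b$. These routes are disjoint and avoid $e$. Together with the
second parts of the paths $P_x$, they replace each path of $L\cap H'$ by a path in $H'$
with the same ends and no other vertex in $S$.

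It remains to restore the gains. Each $P_x$ has its ends in $K(Q_1)$, so
$S\subseteq V(K(Q_1))$. An old path and its replacement therefore lie in this block, and
their gains differ by an element of $\Lambda$. The route from $y_a$ passes the $|\Gamma|$
bricks between columns $2a$ and $2a+1$ and rows $2i-1$ and $2i$, for
$1\le i\le|\Gamma|$. All these bricks are disjoint from each other and from the other
routes. In each such brick $B$, we may replace the part of the route between its first
and last vertices in $B$ by any path of $K(B)$ with those ends. By
Lemma~\ref{lem:correct}, some choice of these paths restores the old gain.
\end{proof}

\begin{theorem}\label{thm:embedded}
For fixed $k$ and $\alpha$, we can solve $\alpha$-embedded graphs with patterns of order
at most $k$.
\end{theorem}
\begin{proof}
For each vortex, add to $G_0$ a path $x_1\cdots x_\ell$ through its society along the
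boundary of its disk. Call the resulting drawn graph $G_0^+$. Given a tree decomposition
of $G_0^+$, adding $U_i$ to every bag containing $x_i$ gives one of $G$, as
in~\cite{Grohe}. So if $G_0^+$ has bounded treewidth, then so does $G$, and
Lemma~\ref{lem:logic} applies.

Otherwise mark the terminals in $G_0$ and an interior point of each vortex disk. Use
Lemma~\ref{lem:wall} to find a flat wall of size $r+2$ in $G_0^+$ whose disk avoids the
marks. Its open disk misses the vortex disks. Removing its outer layer thus leaves a flat
wall in $G_0$ with a clear disk. Delete the edge given by Lemma~\ref{lem:irrelevant} and
repeat.
\end{proof}

\section{Passage to arbitrary graphs}\label{sec:general}

\subsection{Excluding a complete minor}
We use the structure theorem of Robertson and Seymour~\cite{RSXVI} in the algorithmic
form stated by Fiorini, Joret, Weltge and Yuditsky~\cite[Theorem~15]{FJWY}, which comes
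from Kawarabayashi, Thomas and Wollan~\cite[Theorem~2.11]{KTW}. That form starts from a
large wall, which we find as in Lemma~\ref{lem:wall}. It also produces a wall of any
prescribed size on the vertices of $G_0$, from which we retain only that $G_0$ is large.
A piece is \defn{small} if its society has at most three vertices.

\begin{theorem}\label{thm:structure}
For every $h$ there is an $\alpha\ge1$ such that, for every fixed $r$, the following can
be done in polynomial time. Given a graph $G$ with no $K_h$ minor and of sufficiently
large treewidth in terms of $h$ and $r$, find a set $A$ of at most $\alpha$ vertices, and
express $G-A$ as the union of
\begin{enumerate}
\item a graph $G_0$ with at least $r$ vertices, drawn in a closed surface of Euler genus
at most $\alpha$,
\item at most $\alpha$ vortices in which consecutive bags share at most $\alpha$
vertices, and
\item any number of small pieces.
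\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:minorfree}
For fixed $k$ and $h\ge5$, we can solve graphs with no $K_h$ minor and patterns of order
at most $k$.
\end{proposition}
\begin{proof}
Take $\alpha$ from Theorem~\ref{thm:structure}. By Lemma~\ref{lem:logic}, we may assume
that $G$ is $(s,3\alpha+1)$-unbreakable for a fixed $s$, and that its treewidth is large
enough to apply the theorem with $r\coloneqq s+2\alpha+4$. The set $A$ and the society of
a small piece separate its private vertices from more than $s$ vertices of $G_0$. So
there are at most $s$ private vertices. In the same way, $A$, $x_i$ and the intersections
of $U_i$ with its neighbouring bags cut off the rest of $U_i$. So every vortex bag has at
most $s+2\alpha+1$ vertices. By Lemma~\ref{lem:guess}, it suffices to treat a pattern of
order at most $k'\coloneqq k+\alpha$ in $G-A$.

In each small piece choose a subgraph, its \defn{skeleton}, as follows. If some component
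on the private vertices has three neighbours in the society, take a tree through that
component with these three vertices as its leaves. Otherwise take one path between each
two society vertices that are joined by a path with only private inner vertices. These
paths use different components. In both cases the skeleton can be drawn in the disk of
the piece.

Suppose a linkage uses an edge of a small piece that has no private terminal. Its edges
in the piece form one path $M$ between society vertices. The skeleton has a path $M'$
with the same ends that uses no society vertex outside $M$. If $M$ is not in the
skeleton, then $(M,M')$ is a detour, and detours from different pieces are independent.
Choose a solution with as few of these detours as possible. By Lemma~\ref{lem:cancel}
there are fewer than $|\Gamma|^{k'}$.

Now enumerate all sets of at most $2k'+|\Gamma|^{k'}$ small pieces that include those
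with a private terminal. Keep the chosen pieces and replace the other small pieces by
their skeletons. If $G-A$ has a solution, then so does one of these subgraphs. Remove the
boundedly many private vertices of the chosen pieces by Lemma~\ref{lem:guess}. What
remains of each small piece can be drawn in its disk, so Theorem~\ref{thm:embedded}
applies.
\end{proof}

\subsection{A large complete minor}
For a subgroup $\Lambda\le\Gamma$, a \defn{$\Lambda$-model of order $n$} consists of
disjoint trees $T_1,\ldots,T_n$ and distinct \defn{model edges} $e(i,j,\gamma)$, for
$i\ne j$ and $\gamma\in\Lambda$. After a suitable shift, the trees must have all labels
zero, and $e(i,j,\gamma)$ must lead from $T_i$ to $T_j$ with gain $\gamma$. Any two model
edges lie on a cycle of the model. Hence they all lie in one block, and the trees can be
pruned to lie there too.

\begin{theorem}[{Geelen and Gerards~\cite[Theorems~1.3 and~1.4]{GG}}]\label{thm:GG}
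Let $n$ be a positive integer and put $t\coloneqq8n|\Gamma|^2$.
\begin{enumerate}
\item For some $h$, every $\Gamma$-labelled graph with a $K_h$ minor has a $\{0\}$-model
of order $n$.
\item Let $G$ have a $\Lambda$-model of order $4t$. Then either there is a set $Z$ of
fewer than $t$ vertices such that a block of $G-Z$ contains more than half of the model
edges and has its gain group in $\Lambda$, or $G$ has a model of order $n$ over a
subgroup properly containing $\Lambda$ whose model edges are among the given ones.
\end{enumerate}
\end{theorem}

The next lemma is unlabelled. Its contraction argument goes back to~\cite{RSXIII}, and
our version follows~\cite{Huynh}. Given disjoint trees $T_1,\ldots,T_n$ and a vertex set
$S$, a \defn{cut} is a set $Q$ of fewer than $n$ vertices that meets every path from $S$
to a tree avoiding $Q$.

\begin{lemma}\label{lem:rooted}
Let $T_1,\ldots,T_n$ be disjoint trees in a graph $C$, every two joined by an edge. Let
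$S$ have $p<n/2$ vertices, and suppose no cut has fewer than $p$ vertices. Then $C$ has
$p$ disjoint connected subgraphs, each containing one vertex of $S$ and one of the trees.
\end{lemma}
\begin{proof}
Use induction on the number of tree edges. For a cut $Q$, let $R(Q)$ be the vertex set of
the component of $C-Q$ containing the trees that avoid $Q$. The set $S$ is a cut, so we
can choose a cut $Q$ of size $p$ with $R\coloneqq R(Q)$ minimal. If all trees avoiding
$Q$ are single vertices, choose $p$ of them. No set of fewer than $p$ vertices separates
them from $S$, and Menger's theorem finishes the proof.

Otherwise some tree edge $xy$ has both ends in $R$, and hence outside $S$. If contracting
it preserves the hypothesis, we are done by induction. If not, then $x$ and $y$ belong to
a cut $Q'$ of size $p$. Put $R'\coloneqq R(Q')$. Some tree avoids $Q\cup Q'$, so both
$R\cap R'$ and $R\cup R'$ contain a tree and avoid $S$. Their sets of outside neighbours
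are therefore cuts. By submodularity these two cuts have total size at most $2p$, so each
has size $p$. Since $x\notin R'$, the first contradicts the minimality of $R$.
\end{proof}

\begin{proposition}\label{prop:clique}
For every $k$ there is a $c$ with the following property. For every $s$ there is an
$h\ge5$ such that we can solve $(s,c)$-unbreakable graphs that have a $K_h$ minor, with
patterns of order at most $k$.
\end{proposition}
\begin{proof}
Put $n(a)\coloneqq6(k+a)+3$ and $b(a)\coloneqq(32|\Gamma|^2)^{|\Gamma|}n(a)$. Let
$a_0\coloneqq0$, $a_{j+1}\coloneqq a_j+b(a_j)$ and $c\coloneqq a_{|\Gamma|}+1$. Choose
$h$ so that $G$ has a $\{0\}$-model of order $s+2c+2$, with model edge set $E_0$. Models
are needed only to prove correctness, and the algorithm does not look for them.

Let $|D|\le c$. The trees avoiding $D$ lie in one component $U(D)$ of $G-D$, which has
more than $s$ vertices. By unbreakability, the other components have at most $s$ vertices
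in total. An edge of $E_0$ with no end in $U(D)$ joins two trees that meet $D$, so there
are at most $|D|^2$ such edges. This has two consequences.
\begin{itemize}
\item[(a)] If a model of order at least $2|D|+2$ has its model edges in $E_0$, then its
trees avoiding $D$ lie in $U(D)$.
\item[(b)] If $|X|<c$, then $G-X$ has a block $K(X)$ with more than $s+1$ vertices. Every
other block has at most $s+1$ vertices and at most $(|X|+1)^2$ edges of $E_0$.
\end{itemize}
For (a), those trees lie in one component, which contains more than $|D|^2$ edges of
$E_0$. For (b), take the block containing the edges of $E_0$ between trees that avoid
$X$. Any other block is separated from it by one vertex $v$, and so misses
$U(X\cup\{v\})$. Note that $U(D)$ and $K(X)$ can be recognized by their sizes, and that
$K(X)$ shrinks as $X$ grows.

Start with $X\coloneqq\varnothing$ and $j\coloneqq0$. If adding at most $b(a_j)$ vertices
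to $X$ makes $\Lambda(K(X))$ smaller, add them, increase $j$ by one, and repeat. We stop
with $j<|\Gamma|$. Put $a\coloneqq a_j$, $n\coloneqq n(a)$, $K\coloneqq K(X)$ and
$\Lambda\coloneqq\Lambda(K)$. Then $|X|\le a$.

We claim that $K$ contains a $\Lambda$-model of order $n$ with model edges in $E_0$. By
(b), any $\Lambda'$-model in $G-X$ of order at least $n$ with model edges in $E_0$ can be
pruned into $K$, and so $\Lambda'\le\Lambda$. Begin with $b(a)$ of the original trees
avoiding $X$. While the current subgroup $\Lambda'$ differs from $\Lambda$, apply
Theorem~\ref{thm:GG}(2) in $G-X$ to the current model, of order $4t$ say. In the first
outcome, the block has more than $4t^2\ge(|X\cup Z|+1)^2$ edges of $E_0$, so it is
$K(X\cup Z)$. Its gain group lies in $\Lambda'$, contrary to the stopping rule. Thus the
subgroup grows and the order is divided by $32|\Gamma|^2$. The claim follows after fewer
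than $|\Gamma|$ rounds.

By Lemma~\ref{lem:guess}, it suffices to treat a pattern of order at most $k+a$ in $G-X$.
Shift so that all labels of $K$ lie in $\Lambda$. By enumeration, find a smallest set
$S\subseteq V(K)$ such that $U\coloneqq U(X\cup S)$ contains no terminal. Each terminal
is separated from $K$ in $G-X$ by at most one vertex of $K$, so
$p\coloneqq|S|\le2(k+a)$. Let $C$ be the subgraph of $K$ induced by its vertices in $S$
or $U$. By (a), it contains all trees of the $\Lambda$-model that avoid $S$, and there
are at least $n-p>2p$ of these.

In $C$, these trees and $S$ have no cut $Q$ with $|Q|<p$. Otherwise take a tree avoiding
$S\cup Q$. It lies in $U(X\cup Q)$ by (a), and so does some terminal by the choice of
$S$. Take a path in $U(X\cup Q)$ from that terminal to the tree. From its last vertex in
$S$ onwards it lies in $C$, so $Q$ is not a cut.

Lemma~\ref{lem:rooted} therefore gives disjoint connected subgraphs of $C$, each
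containing one vertex of $S$ and one tree. Join two of them by one of the model edges
between their trees. As that edge varies, the gains of the resulting paths between the
two vertices of $S$ fill a coset of $\Lambda$. This coset is $\Lambda$, because the paths
lie in $K$. So any disjoint pairs in $S$ can be linked in $C$ with any gains in
$\Lambda$, avoiding the other vertices of $S$.

Delete $U$ from $G-X$, and join every two vertices of $S$ by one new edge of each gain in
$\Lambda$. This does not change the answer. A passage of a solution through $U$ has its
ends in $S$ and lies in $K$, so it can be replaced by a new edge. Conversely, consecutive
new edges in a solution can be merged into one, after which the new edges form a matching
that can be realized in $C$. The new graph has at most $s+p$ vertices, and we solve it by
enumeration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
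Take $c$ from Proposition~\ref{prop:clique}. By Lemma~\ref{lem:logic}(2) with $h=\infty$,
it suffices to solve $(s,c)$-unbreakable graphs for some fixed $s$. Now take the $h$ that
Proposition~\ref{prop:clique} gives for this $s$, and test for a $K_h$ minor. Use
Proposition~\ref{prop:clique} if there is one, and Proposition~\ref{prop:minorfree}
otherwise. This decides in polynomial time whether a $\Pi$-linkage exists.

If it does, go through the edges and delete each one whose removal leaves a positive
answer. The surviving edges, together with the terminals, form a $\Pi$-linkage.
\end{proof}

\section*{AI Declaration}
The proof was found and written by Claude, an AI system, starting from~\cite{Huynh}.

\end{document}
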